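\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\ND}{N^{\rm D}}
\newcommand{\NN}{N^{\rm N}}
\newcommand{\Ndisc}{N_{\rm disc}}

\title[]{Pleijel's nodal domain theorem\\ in Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove Pleijel's nodal domain theorem for the eigenfunctions of Liouville quantum gravity. For every $\gamma\in(0,2)$ there is a deterministic $c>0$ such that, almost surely, for all large $k$ every eigenfunction of the $k$-th eigenvalue has at most $(1-c)k$ nodal domains. In particular, Courant's bound is attained only finitely many times.

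The usual comparison between the Faber-Krahn and the Weyl constants is not available in this setting. We replace it with a local improvement of Courant's bound, valid for singular measures in the plane. We also obtain a strict asymptotic gap between the Liouville eigenvalues and the energies of spectral minimal partitions.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Counting nodal domains is one of the oldest ways of measuring how much an eigenfunction oscillates. By Courant's theorem the $k$-th eigenfunction of a membrane has at most $k$ nodal domains, and for a string equality holds for every $k$. Pleijel \cite{Pleijel} discovered that two dimensions behave differently: on a bounded planar domain with Dirichlet conditions the count is at most $(4/j_0^2+o(1))k$, where $j_0=2.4048\ldots$ is the first zero of the Bessel function $J_0$. His proof combines Weyl's law with the Faber-Krahn inequality, which in turn follows from the isoperimetric inequality by rearrangement \cite{PolyaSzego}.

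The theorem was carried over to Riemannian manifolds by Peetre \cite{Peetre} and by B\'erard and Meyer \cite{BerardMeyer}, and to Neumann conditions by Polterovich \cite{Polterovich} and L\'ena \cite{Lena}. See \cite{Bourgain,Steinerberger} for improvements of the constant. More recently, De Ponti, Farinelli and Violo \cite{DFV} treated non-smooth spaces with Ricci lower bounds, and Frank and Helffer \cite{FH1,FH2} treated classes of sub-Riemannian and degenerate operators. These results rest on comparing a Faber-Krahn constant with a Weyl constant for a model that describes the space at small scales.

Liouville quantum gravity is a random two-dimensional geometry that stays rough at every scale. Its area measure $\mu$ is the exponential of a Gaussian free field \cite{Kahane,DS}, and its Laplacian generates Liouville Brownian motion \cite{GRV,BerestyckiLBM,AK}. Berestycki and Wong \cite{BW} started the study of its spectral geometry by proving a Weyl law, in probability, with a non-Euclidean constant. The survey \cite{BerestyckiSurvey} asks more broadly which classical theorems survive in this setting. For nodal domains, to our knowledge, only the Courant-type bounds for general Dirichlet forms and measures are available \cite{KellerSchwarz,NZZ}. Pleijel's argument breaks down at its first step. If half of the mass of a disc $B$ lies in the concentric disc that is $\eps$ times as large, then $\lambda_1(B)\mu(B)\le4\pi/\log(1/\eps)$, so a multifractal measure should not be expected to have any Faber-Krahn constant.

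Our goals are therefore:
\begin{itemize}
\item to improve Courant's bound using information on the measure only in a sparse family of small regions;
\item to show that the Liouville measure contains enough of these regions at every large energy.
\end{itemize}
As a consequence we obtain:
\begin{itemize}
\item[--] the almost sure \emph{Pleijel theorem in Liouville quantum gravity}, for every $\gamma\in(0,2)$ and with a deterministic constant, see Theorem \ref{thm:pleijel};
\item[--] two-sided bounds for \emph{spectral partitions}, with a strict gap from the eigenvalue count, see Theorem \ref{thm:partitions}.
\end{itemize}

\subsection{A local improvement of Courant's bound}
By a \emph{square} we mean an open square with sides parallel to the axes, whose side length is a power of $2$ and whose centre has dyadic rational coordinates. A measure $m$ on $\R^2$ with bounded support is \emph{admissible} if $m(B_r(x))\le Cr^a$ for some $C,a>0$ and all $x,r$, and if $m$ vanishes on the boundary of every square. We write $B_r\coloneqq B_r(0)$ and $\cE_U(v)\coloneqq\int_U|\nabla v|^2\,\d x$, omitting $U$ when $U=\R^2$. For a bounded open set $U$, let
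\[
\lambda_1(U;m)\coloneqq\inf\Big\{\cE(v)\ :\ v\in H^1_0(U),\ \int v^2\,\d m=1\Big\}.
\]
We denote by $\ND_U(m)$ the number of Dirichlet eigenvalues of $-\Delta u=\lambda um$ in $U$ that are smaller than $1$. We denote by $P_U(m)$ the largest number of pairwise disjoint open sets $U_i\subset U$ with $\lambda_1(U_i;m)\le1$. Courant's argument gives $P_U(m)\le\ND_U(e^\eta m)$ for every $\eta>0$.

Fix $M>0$ and a power of two $R\ge8$. The \emph{normalized coordinates} of a square $Q$ are obtained by translating and dilating it onto $(-R,R)^2$. Measures are pushed forward with no change of mass, and Dirichlet integrals are unchanged. The \emph{core} of $Q$ is the disc $B_1$ in these coordinates.

\begin{definition}
A square $Q$ is an $(M,R)$-\emph{trap} for $m$ if, in its normalized coordinates,
\begin{gather}
\int w^2\,\d m\le1.05\,M\int_{B_1}w^2\,\d x+0.05\,\cE(w),\qquad\forall\,w\in H^1_0(Q),\tag{I}\label{T1}\\
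\ND_{B_1}(m)\ge0.23\,M.\tag{II}\label{T2}
\end{gather}
\end{definition}

For large $M$, the model case is $M$ times the Lebesgue measure of the core. Our first result says that each trap improves Courant's bound by one, whatever the measure is elsewhere.

\begin{theorem}\label{thm:local}
For every $A\ge1$ there are $M,R_0>0$, with $M$ as large as we please, such that the following holds for all powers of two $R\ge R_0$. Let $m$ be admissible and let $\Omega$ be a bounded open set containing $J$ pairwise disjoint $(M,R)$-traps for $m$. Then
\begin{equation}\label{eq:local}
P_\Omega(m)+J\le\ND_\Omega(e^\eta m),\qquad\text{where }\eta\coloneqq R^{-A}.
\end{equation}
\end{theorem}

\subsection{The theorem in Liouville quantum gravity}
Let $\gamma\in(0,2)$ and let $\varnothing\ne\Omega\subset\R^2$ be a bounded open set whose boundary has zero Lebesgue measure. Let $h$ be the Dirichlet Gaussian free field on $\Omega$, with circle averages $h_\eps$, and let
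\[
\mu\coloneqq\lim_{\eps\to0}\eps^{\gamma^2/2}e^{\gamma h_\eps(x)}\,\d x
\]
be its Liouville measure. The Liouville eigenvalues $\lambda_1\le\lambda_2\le\dots\to\infty$ and eigenfunctions $u\in H^1_0(\Omega)$ are defined by
\begin{equation}\label{eq:eigen}
\int\nabla u\cdot\nabla v\,\d x=\lambda\int uv\,\d\mu,\qquad\forall\,v\in H^1_0(\Omega).
\end{equation}
Eigenfunctions are continuous in $\Omega$, and the \emph{nodal domains} of $u$ are the connected components of $\{u\ne0\}$.

\begin{theorem}\label{thm:pleijel}
For every $\gamma\in(0,2)$ there is $c=c(\gamma)>0$ with the following property. For every $\Omega$ as above, almost surely there is $k_0$ such that, for all $k\ge k_0$, every eigenfunction with eigenvalue $\lambda_k$ has at most $(1-c)k$ nodal domains.

Moreover, almost surely this holds simultaneously for all measures $\omega\mu$ in place of $\mu$, where $\omega\colon\Omega\to(0,\infty)$ is bounded and continuous, with the same $c$ and with $k_0$ depending on $\omega$.
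\end{theorem}

The range of $\gamma$ cannot be enlarged, since at $\gamma=2$ the spectrum is no longer discrete \cite{Wong}. The weight $\omega$ is allowed to depend on $h$. The constant produced by our proof is very small, and we do not determine the optimal one.

\subsection{Applications to spectral partitions}
The argument does not need the sets to come from a single eigenfunction. For $\omega$ as above, set
\[
N(\lambda)\coloneqq\ND_\Omega(\lambda\omega\mu),\qquad P(\lambda)\coloneqq P_\Omega(\lambda\omega\mu).
\]
Thus $N(\lambda)$ counts the eigenvalues below $\lambda$, and $P(\lambda)$ is the largest number of disjoint open subsets of $\Omega$ with first eigenvalue at most $\lambda$.

\begin{theorem}\label{thm:partitions}
For every $\gamma\in(0,2)$ there is $c=c(\gamma)\in(0,1)$ such that, for every $\Omega$ as above, almost surely for all bounded continuous $\omega\colon\Omega\to(0,\infty)$ we have
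\[
c\,N(\lambda)\le P(\lambda)\le(1-c)\,N(\lambda),\qquad\text{for all sufficiently large }\lambda.
\]
\end{theorem}

Following \cite{HHT}, let $\mathfrak L_k$ be the infimum of $\max_i\lambda_1(U_i;\mu)$ over families of $k$ disjoint open subsets of $\Omega$. The theorem improves the min-max bound $\lambda_k\le\mathfrak L_k$ to $\lambda_{\lfloor(1+c)k\rfloor}\le\mathfrak L_k\le\lambda_{\lceil k/c\rceil}$ for large $k$.

Let us describe the proof. Up to an error $o(\lambda)$, the factor $e^\eta$ in \eqref{eq:local} costs $C\eta\lambda\mu(\Omega)$ eigenvalues. Traps are rare, so this cost could exceed the gain. We show that $\lambda\mu$ has at least $c_MR^{-A_0}\lambda\mu(\Omega)$ traps, with an exponent $A_0$ that \emph{does not depend on $M$}. It then suffices to choose $A=A_0+1$, next $M$, and last $R$. The Weyl law of \cite{BW} is not used.

Several tools are borrowed. The decay estimate of Section \ref{sec:traps} combines Agmon's weights \cite{Agmon} with Carleman's use of angular widths \cite{Carleman}. Adaptive dyadic partitions go back to Birman and Solomyak \cite{BS}, and bracketing combined with renewal theory was used for random fractals by Hambly \cite{Hambly}. Lemma \ref{lem:mean} contains an estimate of Wegner type \cite{Wegner}. The idea of drawing a macroscopic gain from rare local configurations is in the spirit of \cite{AG} and of the barrier method of \cite{NS}.

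\section{Preliminaries: singular measures and the free field}
\subsection{Counting functions}
Sobolev functions are identified with their quasi-continuous representatives, which are defined almost everywhere for any admissible $m$. Functions in $H^1_0$ are extended by zero. The number $\ND_U(m)$ is the index of the form $\cE_U(v)-\int_Uv^2\,\d m$ on $H^1_0(U)$. For a square $Q$, we denote by $\NN_Q(m)$ the index of the corresponding form on $H^1(Q)$. Both are non-decreasing in $m$.

A finite index is both the largest dimension of a subspace on which the form is negative definite and the least codimension of a subspace on which it is non-negative. Hence, for finitely many disjoint squares $S_i$,
\begin{equation}\label{eq:bracket}
\sum_i\ND_{S_i}(m)\le\ND_U(m)\quad\text{if }\bigcup_iS_i\subset U,\qquad
\ND_U(m)\le\sum_i\NN_{S_i}(m)\quad\text{if }U\subset\bigcup_i\overline{S_i}.
\end{equation}
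In the same way $\NN_Q(m)\le\sum_i\NN_{S_i}(m)$ if the $S_i$ tile $Q$, and
\begin{equation}\label{eq:average}
\NN_Q\big(\tfrac12(m+m')\big)\le\NN_Q(m)+\NN_Q(m').
\end{equation}

Let $\cG_j(Q)$, $j\ge0$, be the tiling of $Q$ by $4^j$ equal squares. We call the elements of these tilings the \emph{descendants} of $Q$. Set
\[
m^{(j)}(Q)\coloneqq\max_{Q'\in\cG_j(Q)}m(Q'),\qquad[m]_Q\coloneqq\Big(\sum_{j\ge0}m^{(j)}(Q)^{1/2}\Big)^2,
\]
and let $\Pi_jv$ be the function equal on each $Q'\in\cG_j(Q)$ to the Lebesgue mean of $v$ on $Q'$. The Poincar\'e inequality gives $|\Pi_{j+1}v-\Pi_jv|^2\le C_0^2\,\cE_{Q'}(v)$ on $Q'$, with $C_0$ universal. Summing over $j$, first for smooth $v$ and then by density, we get
\begin{equation}\label{eq:approx}
\|v-\Pi_lv\|_{L^2(Q,m)}\le C_0\,\cE_Q(v)^{1/2}\sum_{j\ge l}m^{(j)}(Q)^{1/2},\qquad\forall\,v\in H^1(Q),\ l\ge0.
\end{equation}
In particular $H^1(Q)\to L^2(Q,m)$ is compact. So the spectra are discrete and $\lambda_1(U;m)$ is attained when finite. Eigenfunctions are continuous, because by admissibility and the Cauchy-Schwarz inequality the logarithmic potential of $um$ is continuous for every $u\in L^2(m)$ (cf.\ \cite[Section 2.3]{BerestyckiSurvey}).

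We call $Q$ \emph{heavy} if $C_0^2[m]_Q>1$, and we denote by $H_Q(m)$ the number of heavy descendants of $Q$.

\begin{lemma}\label{lem:heavy}
For every admissible $m$, every square $Q$ and every $p>1$ we have
\[
\NN_Q(m)\le1+3H_Q(m),\qquad H_Q(m)\le C_p\,m(Q)\sum_{k\ge0}(1+k)^{4p+1}m^{(k)}(Q)^{p-1}.
\]
\end{lemma}
\begin{proof}
If $Q'$ is heavy, then $m^{(j)}(Q')\ge c(1+j)^{-4}$ for some $j$. Hence every heavy descendant of $Q$ contains, for some $k$, a square $Q''\in\cG_k(Q)$ with $m(Q'')\ge c(1+k)^{-4}$. Each such $Q''$ lies in $k+1$ descendants of $Q$. Therefore
\[
H_Q(m)\le C_p\sum_{k\ge0}(1+k)^{4p+1}\sum_{Q''\in\cG_k(Q)}m(Q'')^p,
\]
which gives the second bound. The parent of a heavy square is heavy, so the maximal non-heavy descendants tile $Q$ and their number is $1+3H_Q(m)$. By \eqref{eq:approx} with $l=0$, each of them has $\NN\le1$.
\end{proof}

\subsection{The Liouville measure}
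For a bounded open set $U$, let $h^U$ be the Dirichlet free field on $U$ and $\mu^U$ its Liouville measure. The covariance is the Green function $G_U(x,y)=-\log|x-y|+\log r_U(x)+o(1)$ as $y\to x$, and the Cameron-Martin norm is $\|f\|_\nabla^2\coloneqq\cE(f)/2\pi$. The function $r_U$ increases with $U$, and $r_{B_s}(x)=s-|x|^2/s$. We fix
\[
q\in\big(1,\min\{2,4/\gamma^2\}\big),\qquad\kappa\coloneqq2+\gamma^2/2,\qquad\beta\coloneqq(q-1)(2-\gamma^2q/2)>0.
\]
From now on constants may depend on $\gamma$. We use the following standard facts, see \cite{DS} and \cite[Chapters 1--3]{BP}.
\begin{itemize}
\item[(L1)] If $V\subset U$ is open, then $h^U=h^V+g$, where $g$ is independent of $h^V$. In $V$ the field $g$ is harmonic with covariance $G_U-G_V$, and $\mu^U=e^{\gamma g}\mu^V$. The restrictions of $h^V$ to different components of $V$ are independent.
\item[(L2)] The measure $\mu^{x+sU}(x+s\,\cdot)$ has the law of $s^\kappa\mu^U$. Moreover $\E\mu^U=r_U^{\gamma^2/2}\,\d x$, and $\mu^U(U)>0$ almost surely.
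\item[(L3)] For squares $Q$ of side $\ell$ in a fixed compact subset of $U$ we have $\E\,\mu^U(Q)^q\le C\ell^{2+\beta}$.
\item[(L4)] If $f,f'\in H^1_0(U)$ are continuous and $\mathcal T$ is a measurable set of measures, then
\[
\P(e^{\gamma f}\mu^U\in\mathcal T)\ge e^{-\|f-f'\|_\nabla^2}\,\P(e^{\gamma f'}\mu^U\in\mathcal T)^2.
\]
This is the Cameron-Martin formula followed by the Cauchy-Schwarz inequality.
\end{itemize}
Bounding a maximum by a sum in (L3), and then using Minkowski's inequality, we get for the same squares
\begin{equation}\label{eq:max}
\E\big[(\mu^U)^{(j)}(Q)^q\big]\le C\ell^{2+\beta}2^{-\beta j},\qquad\E\,[\mu^U]_Q^q\le C\ell^{2+\beta}.
\end{equation}
By the Borel-Cantelli lemma and (L2), $\mu^U$ is almost surely admissible on compact subsets of $U$.

To deal with $\partial\Omega$, take a disc $B$ containing the $2$-neighbourhood of $\Omega$ and write $h^B=h^\Omega+g$. Both $h^\Omega+g$ and $h^\Omega-g$ are free fields on $B$. Their Liouville measures $\mu_\pm$ equal $e^{\pm\gamma g}\mu$ on $\Omega$, so that
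\begin{equation}\label{eq:dom}
\mu\le\tfrac12(\mu_++\mu_-).
\end{equation}
In particular $\mu$ is almost surely admissible.

If $\varphi$ is a centred Gaussian harmonic function on $B_1$ with variance at most $\sigma^2$ on $B_{0.95}$, then the mean value property gives
\begin{equation}\label{eq:harm}
\Big\|\sup_{B_{0.9}}\big(|\varphi|+|\nabla\varphi|\big)\Big\|_{L^p(\P)}\le C\Big\|\int_{B_{0.95}}|\varphi|\,\d x\Big\|_{L^p(\P)}\le C\sigma\sqrt p,\qquad\forall\,p\ge1.
\end{equation}
Finally, set $Q_*\coloneqq(-\frac12,\frac12)^2$.

\begin{lemma}[Change of scale]\label{lem:zoom}
Let $B_1(x)\subset U\subset B_3(x)$ and $\ell=2^{-k}$, with $k\ge0$. Then
\[
\mu^U(x+\ell\,\cdot)=W_k\,e^{\gamma\varphi}\nu\quad\text{on }B_1,\qquad W_k\coloneqq\ell^\kappa e^{\gamma\xi_k},
\]
where $\xi_k,\varphi,\nu$ are independent and:
\begin{itemize}
\item[{\rm i)}] $\xi_k=h^U_\ell(x)-h^U_1(x)$ is centred Gaussian with variance $k\log2$;
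\item[{\rm ii)}] $\varphi$ is a centred Gaussian harmonic function with ${\rm Var}\,\varphi(y)\le\log\frac3{1-|y|^2}$;
\item[{\rm iii)}] $\nu$ has the law of $\mu^{B_1}$.
\end{itemize}
In particular, for the square $Q=x+\ell Q_*$ we have $[\mu^U]_Q=W_kY$, with $Y$ independent of $W_k$ and $\E Y^q\le C$.
\end{lemma}
\begin{proof}
Write $h^U=h^{B_1(x)}+g_1$ and $h^{B_1(x)}=h^{B_\ell(x)}+g_2$. Then $g_2(x)=\xi_k$, and the covariance of $g_2(x)$ and $g_2(y)$ equals $\log(1/\ell)$ for all $y\in B_\ell(x)$. Hence $\varphi\coloneqq(g_1+g_2-\xi_k)(x+\ell\,\cdot)$ is independent of $\xi_k$. Item ii) follows from
\[
\log(1/\ell)+{\rm Var}\,\varphi(y)=\log r_U(x+\ell y)-\log\big(\ell(1-|y|^2)\big),
\]
and iii) follows from (L2). The last claim holds with $Y\coloneqq[e^{\gamma\varphi}\nu]_{Q_*}$, by \eqref{eq:max} and \eqref{eq:harm}.
\end{proof}

\begin{lemma}[Sums over scales]\label{lem:renewal}
For $W_k$ as above we have:
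\begin{itemize}
\item[{\rm i)}] $\sum_{k\ge0}4^k\,\E\min\{1,(\lambda W_k)^q\}\le C\lambda$, for all $\lambda>0$;
\item[{\rm ii)}] $\sum_{k\ge k_0}4^k\,\P(1\le\lambda W_k\le2)\ge c\lambda$, for all $k_0\ge0$ and $\lambda\ge4^{k_0}$.
\end{itemize}
\end{lemma}
\begin{proof}
Set $a\coloneqq(2-\gamma^2/2)\log2>0$, and let $X_k$ be a random walk from $0$ with Gaussian steps of mean $-a$ and variance $\gamma^2\log2$. The variable $4^kW_k$ has mean one, and under the probability with this density $\log W_k$ has the law of $X_k$.

The sum in i) is therefore $\lambda\sum_k\E f(X_k+\log\lambda)$, with $f(t)\coloneqq\min\{e^{-t},e^{(q-1)t}\}$. The walk is transient, so the expected number of its visits to a unit interval is bounded uniformly in the interval. This proves i).

The sum in ii) is at least $\frac\lambda2\sum_{k\ge k_0}\P(0\le X_k+\log\lambda\le\log2)$. Let $k_1\coloneqq1+\lceil a^{-1}\log\lambda\rceil\ge k_0$. Each term with $k_1\le k\le k_1+\sqrt{k_1}$ is at least $c/\sqrt{k_1}$, and ii) follows.
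\end{proof}

\section{Nodal deficiency: singular measures}\label{sec:traps}
This section is deterministic, and its aim is to prove Theorem \ref{thm:local}.

\subsection{Basic properties of traps}
Let $\Ndisc(t)$ be the number of Euclidean Dirichlet eigenvalues of the unit disc that are at most $t$. By the classical Weyl law, $\Ndisc(t)/t\to1/4$. We always assume $M\ge M_0$, where the universal constant $M_0\ge5\pi$ is large enough for Lemma \ref{lem:coercive} below and for
\begin{equation}\label{eq:M0}
\Ndisc(M/3)<0.23\,M\le\Ndisc(0.94\,M),\qquad\forall\,M\ge M_0.
\end{equation}

\begin{lemma}\label{lem:disjoint}
The descendants of a square that are $(M,R)$-traps for $m$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Otherwise there are two traps $Q'\subsetneq Q$. In the normalized coordinates of $Q$, the core $B'$ of $Q'$ has radius at most $1/2$. By \eqref{T2} for $Q'$ and \eqref{T1} for $Q$, the inequality $0.95\,\cE(w)\le1.05\,M\int w^2\,\d x$ holds on a subspace of $H^1_0(B')$ of dimension at least $0.23\,M$. Thus $\Ndisc(M/3)\ge0.23\,M$, against \eqref{eq:M0}.
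\end{proof}

Sharp isoperimetry enters through the next lemma.

\begin{lemma}[Coercivity on small sets]\label{lem:coercive}
Let $Q=(-R,R)^2$ be an $(M,R)$-trap for $m$. If $w\in H^1_0(Q)$ and $|\{w\ne0\}\cap B_{1.05}|\le5\pi/M$, then
\[
\cE(w)-\int w^2\,\d m\ge\tfrac1{30}\cE(w).
\]
\end{lemma}
\begin{proof}
The function $w$ vanishes on more than half of $B_{1.05}$. The Sobolev-Poincar\'e and Cauchy-Schwarz inequalities then give
\[
\|w\|_{L^2(B_{1.05})}\le C\|\nabla w\|_{L^1(B_{1.05})}\le CM^{-1/2}\cE(w)^{1/2}.
\]
Fix a Lipschitz function $0\le\zeta\le1$ equal to $1$ on $B_1$ and to $0$ outside $B_{1.05}$. By the P\'olya-Szeg\H{o} inequality, $\pi j_0^2\int v^2\,\d x\le|\{v\ne0\}|\,\cE(v)$ for $v\in H^1(\R^2)$. Taking $v=\zeta w$ we obtain
\[
M\int_{B_1}w^2\,\d x\le\frac5{j_0^2}\big(1+CM^{-1/2}\big)^2\cE(w)\le0.87\,\cE(w),
\]
for $M_0$ large, since $5/j_0^2<0.865$. By \eqref{T1} we conclude that $\int w^2\,\d m\le0.9635\,\cE(w)$.
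\end{proof}

\subsection{Decay of ground states and proof of the local inequality}
Suppose $\lambda_1(U;m)\le1$ and let $v\in H^1_0(U)$ be a \emph{ground state}, that is, a minimizer for $\lambda_1(U;m)$. Testing its equation with $\chi^2v$ gives
\begin{equation}\label{eq:ims}
\cE(\chi v)\le\int(\chi v)^2\,\d m+\int v^2|\nabla\chi|^2\,\d x,\qquad\text{for all Lipschitz }\chi.
\end{equation}
Fix $K\ge2$ and a trap $Q$, and work in normalized coordinates. Let $\theta_U(r)\in[0,2\pi]$ be the angular measure of $U\cap\partial B_r$. We say that $U$ is \emph{thin} in $Q$ if
\begin{equation}\label{eq:thin}
|U\cap B_{1.05}|\le\frac{5\pi}M\qquad\text{and}\qquad\int_2^{R/2}\theta_U(r)\,\frac{\d r}r\le\frac\pi K\log\frac R4.
\end{equation}

\begin{lemma}[Decay in the core]\label{lem:decay}
Let $U$ and $v$ be as above, with $U$ thin in the trap $Q$. Then, in normalized coordinates and with $C$ universal,
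\[
\int_{B_2}\big(v^2+|\nabla v|^2\big)\,\d x\le CR^2(R/4)^{-K/16}\,\cE_Q(v).
\]
\end{lemma}
\begin{proof}
Let $I\coloneqq\{r\in(2,R/2):\theta_U(r)\le2\pi/K\}$. By \eqref{eq:thin} and Markov's inequality, $\int_I\d r/r\ge\frac12\log(R/4)$. Wirtinger's inequality on the arcs of $U\cap\partial B_r$ gives, first for $w\in C^\infty_c(U)$ and then by density,
\begin{equation}\label{eq:wirtinger}
\int_{\{|x|\in I\}}\frac{w^2}{|x|^2}\,\d x\le\frac4{K^2}\cE(w),\qquad\forall\,w\in H^1_0(U).
\end{equation}
Define the Lipschitz function
\[
\chi(x)\coloneqq\exp\Big(\frac K{16}\int_{I\cap(|x|,\infty)}\frac{\d r}r\Big)\quad\text{if }|x|\le\frac R2,\qquad
\chi(x)\coloneqq\Big(2-\frac{2|x|}R\Big)^+\quad\text{if }|x|\ge\frac R2.
\]
Then $\chi v\in H^1_0(Q)\cap H^1_0(U)$. By Lemma \ref{lem:coercive}, \eqref{eq:ims} and \eqref{eq:wirtinger},
\[
\frac1{30}\cE(\chi v)\le\int v^2|\nabla\chi|^2\,\d x\le\frac1{64}\cE(\chi v)+\frac4{R^2}\int_{B_R}v^2\,\d x.
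\]
On $B_2$ the function $\chi$ is a constant not smaller than $(R/4)^{K/32}$. Hence
\[
(R/4)^{K/16}\cE_{B_2}(v)\le CR^{-2}\int_{B_R}v^2\,\d x.
\]
Since $v$ vanishes on a subset of $B_1$ of area at least $\pi-1$, the Poincar\'e inequality gives $\int_{B_r}v^2\,\d x\le Cr^4\cE_{B_r}(v)$ for all $r\ge1$. We conclude by using this with $r=R$ and with $r=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Set $K\coloneqq16(A+3)$ and take any $M\ge\max\{M_0,400K\}$. Choose $R_0\ge8$ so that, for $R\ge R_0$, the factor $\eps\coloneqq CR^2(R/4)^{-K/16}$ of Lemma \ref{lem:decay} is at most $\eta/4$.

Let $U_1,\dots,U_n\subset\Omega$ be disjoint open sets with $\lambda_1(U_i;m)\le1$, and let $v_i$ be their ground states. In a given trap, at most $|B_{1.05}|M/(5\pi)=0.2205\,M$ of these sets violate the first condition in \eqref{eq:thin}. At most $2K$ violate the second, because $\sum_i\theta_{U_i}\le2\pi$. So at least $n-(0.2205\,M+2K)J$ of the sets are thin in all the $J$ traps.

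Let $\chi$ be equal to $1$ outside the traps and to $\min\{1,(|x|-1)^+\}$ in the normalized coordinates of each trap. Suppose that $U_i$ is thin in all the traps. Summing Lemma \ref{lem:decay} over the traps and using \eqref{eq:ims}, we get
\[
(1-\eps)\cE(v_i)\le\cE(\chi v_i)\le\int(\chi v_i)^2\,\d m+\eps\,\cE(v_i).
\]
Therefore
\[
0<\cE(\chi v_i)\le\frac{1-\eps}{1-2\eps}\int(\chi v_i)^2\,\d m<e^\eta\int(\chi v_i)^2\,\d m.
\]
These functions $\chi v_i$ live on disjoint open sets and vanish on all the cores. By \eqref{T2}, each core supports a space of dimension at least $0.23\,M$ on which $\cE(w)-e^\eta\int w^2\,\d m$ is negative definite. All these functions and spaces are mutually orthogonal for this form. Hence
\[
\ND_\Omega(e^\eta m)\ge n-(0.2205\,M+2K)J+0.23\,MJ\ge n+J.\qedhere
\]
\end{proof}

\section{Nodal deficiency: the Liouville measure}
We first estimate expectations for the model measure $\mu^*\coloneqq\mu^{B_2}$ on squares contained in $Q_*$. Note that Lemma \ref{lem:zoom} applies with $U=B_2$ at every $x\in Q_*$. We then turn these estimates into almost sure statements. Indices and the conditions \eqref{T1}, \eqref{T2} can be tested on countably many smooth functions, so they are measurable in $m$.

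\subsection{The mean number of eigenvalues}
\begin{lemma}\label{lem:mean}
For every square $S\subset Q_*$, every $\lambda>0$ and every $\eta\in(0,1]$ we have:
\begin{itemize}
\item[{\rm i)}] $\E\,\NN_S(\lambda\mu^*)\le1+C\lambda|S|$;
\item[{\rm ii)}] $\E\big[\NN_S(e^\eta\lambda\mu^*)-\ND_S(\lambda\mu^*)\big]\le C\eta\lambda|S|+C_\eta$.
\end{itemize}
Here $C$ depends only on $\gamma$, and $C_\eta$ only on $\gamma$ and $\eta$.
\end{lemma}
\begin{proof}
The square $S$ has at most $4^k|S|$ descendants of side $2^{-k}$. By Lemma \ref{lem:zoom} and Markov's inequality, each of them is heavy for $\lambda\mu^*$ with probability at most $C\,\E\min\{1,(\lambda W_k)^q\}$. Thus i) follows from Lemmas \ref{lem:renewal} and \ref{lem:heavy}. We split the proof of ii) into two parts.

\smallskip
\noindent\textsc{Change of energy}. Fix $\psi\in C^\infty_c(B_2)$ with $\psi=1$ on $Q_*$. Projecting on $\psi$, write $h^{B_2}=\xi\psi+h'$, where $\xi$ is a non-degenerate centred Gaussian variable independent of $h'$. Then $\mu^*=e^{\gamma\xi}\mu'$ on $Q_*$, with $\mu'$ independent of $\xi$. Set $f(t)\coloneqq\E\,\ND_S(e^t\mu^*)$ and $f_1(t)\coloneqq\E\,\ND_S(e^t\mu')$, so that $f(t)=\E f_1(t+\gamma\xi)$. As $f_1$ is non-negative and non-decreasing, i) gives $f_1(t)\le2f(t)\le C(1+e^t|S|)$. Differentiating the Gaussian density we obtain
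\begin{equation}\label{eq:wegner}
f'(t)\le C\,\E\big[|\xi|f_1(t+\gamma\xi)\big]\le C(1+e^t|S|).
\end{equation}

\noindent\textsc{Change of boundary condition}. Choose $\eps\in(0,1)$ with $(1+\eps)^2\le e^\eta(1-\eps)$, and then $l\ge2$ with $2^{-l}\le\eps\eta$. Let $\mathcal L$ be the family of squares in $\cG_l(S)$ that touch $\partial S$. We claim that, for every admissible $m$,
\begin{equation}\label{eq:ND}
\NN_S(m)\le\ND_S(e^\eta m)+\sum_{Q\in\mathcal L}\NN_Q(m/\eps)+C_\eta.
\end{equation}
Let $\chi\coloneqq\min\{1,2^l|S|^{-1/2}{\rm dist}(\cdot,\partial S)\}$. There is a subspace of $H^1(S)$, of codimension at most $\sum_{\mathcal L}\NN_Q(m/\eps)+C_\eta$, on which
\[
\sum_{Q\in\mathcal L}\int_Qv^2\,\d m\le\eps\,\cE_S(v),\qquad\int_Sv^2|\nabla\chi|^2\,\d x\le\eps^2\cE_S(v).
\]
For the second inequality it is enough to impose $\Pi_{l'}v=0$, with $l'$ large in terms of $l$ and $\eps$. If $v$ lies in this subspace and $\cE_S(v)<\int_Sv^2\,\d m$, then
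\[
\cE_S(\chi v)\le(1+\eps)^2\cE_S(v)\le e^\eta(1-\eps)\cE_S(v)<e^\eta\int_S(\chi v)^2\,\d m.
\]
Since $\chi v\in H^1_0(S)$, this proves \eqref{eq:ND}.

Now take $m=e^\eta\lambda\mu^*$. The squares in $\mathcal L$ have total area at most $4\eps\eta|S|$, so by i) the sum in \eqref{eq:ND} has mean at most $C\eta\lambda|S|+C_\eta$. Item ii) follows by integrating \eqref{eq:wegner} from $\log\lambda$ to $\log\lambda+2\eta$.
\end{proof}

\subsection{The mean number of traps}
We call $Q$ a \emph{stable} trap for $m$ if $1.01\,m$ satisfies \eqref{T1} and $m$ satisfies \eqref{T2}. In this case $Q$ is a trap for every measure between $m$ and $1.01\,m$.

\begin{proposition}\label{prop:traps}
There is $A_0=A_0(\gamma)\ge1$ with the following property. For every $M\ge M_0$ there is $c_M>0$ such that, for every power of two $R\ge8$, every square $S\subset Q_*$ and every $\lambda\ge1/|S|$, the expected number of descendants of $S$ that are stable $(M,R)$-traps for $\lambda\mu^*$ is at least $c_MR^{-A_0}\lambda|S|$.
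\end{proposition}
\begin{proof}
In this proof $c,C,C_1$ depend only on $\gamma$, while $c_M,C_M$ may also depend on $M$. None of them depends on $R$. Write $R=2^L$, $h\coloneqq h^{B_{2R}}$ and $\tilde\mu\coloneqq\mu^{B_{2R}}$. Set
\[
Q_j\coloneqq(-2^j,2^j)^2\quad(0\le j\le L),\qquad\gamma b\coloneqq\kappa+\frac{\gamma^2q}{2(q-1)}+1,\qquad\varrho(x)\coloneqq\max\{1,|x|\}^{-\gamma b}.
\]
Let $\mathcal T$ be the set of measures for which $Q_L$ is a stable trap. In the first three steps we find a deterministic $s\in(0,1]$ such that
\begin{equation}\label{eq:onetrap}
\P(s\varrho\tilde\mu\in\mathcal T)\ge c_M/\log R.
\end{equation}

\noindent\textsc{Step 1: flattening the core}. Write $h=h^{B_2}+g$ and $\xi\coloneqq g(0)=h_2(0)$, which has variance $\log R$. Expand $h^{B_2}=\sum_ia_ie_i$ along a fixed orthonormal basis $e_i\in C^\infty_c(B_2)$ of $H^1_0(B_2)$, with independent standard Gaussian coefficients. For $n\ge0$ set
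\[
X\coloneqq\sum_{i\le n}a_ie_i,\qquad\mu'\coloneqq e^{-\gamma X}\tilde\mu,\qquad\rho_n\coloneqq r_{B_2}^{\gamma^2/2}e^{-\frac{\gamma^2}2{\rm Var}X},\qquad\nu_n\coloneqq\rho_n^{-1}e^{-\gamma X}\mu^{B_2}.
\]
The triple $(g,\mu',\nu_n)$ is a function of $h-X$, hence independent of $X$, and $\mu'=e^{\gamma g}\rho_n\nu_n$ on $B_2$. We claim that
\begin{equation}\label{eq:flat}
\eps_n\coloneqq\sup\Big\{\Big|\int v^2\,\d\nu_n-\int v^2\,\d x\Big|\ :\ v\in H^1_0(Q_0),\ \cE(v)\le1\Big\}\to0\quad\text{in probability}.
\end{equation}
Indeed $\nu_n=\E[\nu_0\,|\,a_{n+1},a_{n+2},\dots]$, and $\E\nu_0$ is the Lebesgue measure. By reverse martingale convergence and the zero-one law, $\nu_n(Q)\to|Q|$ almost surely for every descendant $Q$ of $Q_0$. So, for fixed $l$, we have $\int(\Pi_lv)^2\,\d\nu_n\to\int(\Pi_lv)^2\,\d x$ uniformly over the functions $v$ in \eqref{eq:flat}. By Jensen's inequality, (L3) holds for $\nu_n$ on $Q_0$ uniformly in $n$, and hence so does \eqref{eq:max}. Then \eqref{eq:approx} gives
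\[
\E\sup_v\|v-\Pi_lv\|_{L^2(Q_0,\nu_n)}\le C2^{-cl}.
\]
The same bound holds for the Lebesgue measure, and \eqref{eq:flat} follows. Note that the law of $\eps_n$ does not depend on $R$.

\smallskip
\noindent\textsc{Step 2: the background}. Set $\|w\|_*^2\coloneqq\cE(w)+\int_{B_1}w^2\,\d x$ for $w\in H^1_0(Q_L)$. By the Poincar\'e inequality, the mean of $w$ on $Q_j$ is at most $C(1+j)\|w\|_*$ in absolute value. Moreover $\varrho\le C\sum_j2^{-\gamma bj}1_{Q_j}$ on $Q_L$. Therefore \eqref{eq:approx} gives
\begin{equation}\label{eq:background}
\int w^2\varrho\,\d\mu'\le Ce^{\gamma\xi}\,\Sigma\,\|w\|_*^2,\qquad\Sigma\coloneqq e^{-\gamma\xi}\sum_{j=0}^L(1+j)^22^{-\gamma bj}[\mu']_{Q_j}.
\end{equation}
By Lemma \ref{lem:zoom} and scaling, $[\tilde\mu]_{Q_j}=2^{(j+1)\kappa}\exp(\gamma h_{2^{j+1}}(0))Y_j$ with $\E Y_j^q\le C$. The variable $h_{2^{j+1}}(0)-\xi$ has variance $j\log2$. H\"older's inequality and the choice of $b$ then yield
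\[
\E\big[e^{-\gamma\xi}[\tilde\mu]_{Q_j}\big]\le C2^{(\gamma b-1)j}.
\]
Both pairs $(e^{\pm\gamma X}\mu',\xi)$ have the law of $(\tilde\mu,\xi)$. Since $\mu'\le\frac12(e^{\gamma X}\mu'+e^{-\gamma X}\mu')$, we also have $[\mu']_{Q_j}\le[e^{\gamma X}\mu']_{Q_j}+[e^{-\gamma X}\mu']_{Q_j}$. Hence $\E\Sigma\le C$, uniformly in $n$ and $R$.

\smallskip
\noindent\textsc{Step 3: raising the core}. Let $\tau\in(0,1)$ be a small number depending only on $\gamma$, to be fixed below. Choose $C_1$, and $n$ depending only on $\gamma$ and $M$, so that each of the events
\[
\sup_{B_1}\big(|g-\xi|+|\nabla g|\big)\le C_1,\qquad\Sigma\le C_1,\qquad\eps_n\le\tau/M
\]
has probability at least $0.95$. For the first one we use Lemma \ref{lem:zoom} and \eqref{eq:harm}. Note that $C_1$ does not depend on $n$ or $\tau$. Since $\P(0\le\xi\le2\sqrt{\log R})\ge0.45$, there is an integer $\xi_0\ge0$ such that the intersection $E$ of these three events with $\{\xi_0\le\xi<\xi_0+1\}$ satisfies
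\[
\P(E)\ge c/\sqrt{\log R}.
\]
Set $s\coloneqq\tau e^{-\gamma\xi_0}$. Fix $\zeta\in C^\infty_c(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{0.995}$, and define
\[
f_1\coloneqq\frac1\gamma\log\Big(1+\frac{M\zeta^2}{se^{\gamma g}\rho_n}\Big)\in C^\infty_c(B_1),\qquad
m\coloneqq e^{\gamma f_1}s\varrho\mu'=s\varrho\mu'+M\zeta^2\nu_n.
\]
On $E$, by \eqref{eq:background} and by \eqref{eq:flat} applied to $\zeta w$, we have
\[
\Big|\int w^2\,\d m-M\int\zeta^2w^2\,\d x\Big|\le C\tau\|w\|_*^2,\qquad\forall\,w\in H^1_0(Q_L).
\]
For $\tau$ small, $1.03\,m$ thus satisfies \eqref{T1}. Moreover, on the span of the Euclidean Dirichlet eigenfunctions of $B_{0.995}$ with eigenvalue at most $0.95\,M$, we have $\int w^2\,\d m\ge(1/0.95-C\tau)\cE(w)$. This span has dimension at least $\Ndisc(0.94\,M)\ge0.23\,M$. So, for $\tau$ small, $0.99\,m$ satisfies \eqref{T2}.

The event that $0.99\le e^{\gamma X}\le1.01$ everywhere is independent of $E$ and has probability $c_M>0$. When both events occur, $e^{\gamma X}m=e^{\gamma f_1}s\varrho\tilde\mu$ belongs to $\mathcal T$. On $E$ we also have $\|f_1\|_\nabla\le C_M$. Therefore
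\[
\P\big(\|f_1\|_\nabla\le C_M,\ e^{\gamma f_1}s\varrho\tilde\mu\in\mathcal T\big)\ge c_M/\sqrt{\log R}.
\]
The function $f_1\in H^1_0(B_2)$ depends only on $g$. Conditionally on $g$, we can shift $h^{B_2}$ as in (L4) and get
\[
\P(s\varrho\tilde\mu\in\mathcal T\,|\,g)\ge e^{-\|f_1\|_\nabla^2}\,\P(e^{\gamma f_1}s\varrho\tilde\mu\in\mathcal T\,|\,g)^2.
\]
Taking expectations on $\{\|f_1\|_\nabla\le C_M\}$ and using Jensen's inequality, we obtain \eqref{eq:onetrap}.

\smallskip
\noindent\textsc{Step 4: summing over scales}. On $B_1$ let $f_0(y)\coloneqq b\log\min\{2R,1/|y|\}$, so that $\|f_0\|_\nabla^2=b^2\log(2R)$. Let $t\coloneqq s(2R)^{\kappa-\gamma b}\le1$. Shrinking by the factor $2R$ and using (L2), we can rewrite \eqref{eq:onetrap} as
\begin{equation}\label{eq:onetrap2}
\P\big(Q_*\text{ is a stable trap for }te^{\gamma f_0}\mu^{B_1}\big)\ge c_M/\log R.
\end{equation}
Let $Q=x+2^{-k}Q_*$ be a descendant of $S$, and take $W_k,\varphi,\nu$ from Lemma \ref{lem:zoom}. Condition on $W_k$ and $\varphi$, and suppose that
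\[
t\le\lambda W_k\le2t,\qquad\sup_{B_{0.9}}\big(|\varphi|+|\nabla\varphi|\big)\le C.
\]
By \eqref{eq:harm} the second event, which is independent of the first, has probability at least $1/2$ for a suitable $C$. Multiplying $\varphi+\gamma^{-1}\log(\lambda W_k/t)$ by a fixed cut-off function, we find $f_2\in C^\infty_c(B_1)$ with $\|f_2\|_\nabla\le C$ and
\[
\lambda\mu^*(x+2^{-k}\,\cdot)=te^{\gamma f_2}\nu\qquad\text{on }Q_*.
\]
By (L4) and \eqref{eq:onetrap2}, the conditional probability that $Q$ is a stable trap for $\lambda\mu^*$ is at least
\[
c_M(2R)^{-2b^2}(\log R)^{-2}\ge c_MR^{-A_0},\qquad A_0\coloneqq2b^2+1.
\]
Writing $|S|=4^{-k_0}$, the expected number of stable traps is thus at least
\[
c_MR^{-A_0}|S|\sum_{k\ge k_0}4^k\,\P\big(1\le(\lambda/t)W_k\le2\big).
\]
Since $\lambda/t\ge\lambda\ge4^{k_0}$, item ii) of Lemma \ref{lem:renewal} concludes the proof.
\end{proof}

\subsection{From means to almost sure bounds}
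A \emph{counting functional} is a measurable real function $F_S(m)$ of a square $S$ and of the restriction of $m$ to $S$, which is invariant when both are translated and dilated together, and which satisfies $|F_S(m)|\le C(1+H_S(Cm))$ for some $C$. For large $\lambda$, let $\delta=\delta(\lambda)$ be the largest power of $2$ not exceeding $\lambda^{-1/8}$. Let $\cS_\lambda(T)$ be the tiling of a square $T$ by squares of side $\delta^2$.

\begin{proposition}\label{prop:lln}
Let $F$ be a counting functional, $\eta\in(0,1]$ and $\alpha\in\R$. Suppose that
\begin{equation}\label{eq:hyp}
\E\big[F_S(m)-\alpha m(S)\big]\le C,\qquad\text{for }m=\lambda e^\psi\mu^*,
\end{equation}
uniformly over $\lambda>0$, the squares $S=2^{-k}Q_*$ with $k\ge0$, and the continuous functions $\psi\colon S\to[0,\eta]$. Set $\Lambda_n\coloneqq e^{\eta n/2}$. Then, for every bounded open set $U$ and every square $T$ with $\overline T\subset U$, almost surely
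\[
\limsup_{n\to\infty}\frac1{\Lambda_n}\sum_{S\in\cS_{\Lambda_n}(T)}F_S(\Lambda_n\mu^U)\le\alpha\mu^U(T).
\]
\end{proposition}
\begin{proof}
Here constants may depend on everything except $\lambda$. For $S\in\cS_\lambda(T)$ set
\[
Z_S\coloneqq F_S(\lambda\mu^U)-\alpha\lambda\mu^U(S).
\]
By Markov's inequality and the Borel-Cantelli lemma, it suffices to show that $\E(\sum_SZ_S)^+\le C\lambda^{1-c}$ for large $\lambda$.

Tile $T$ by squares $Q$ of side $\delta$, with centres $x_Q$, and set $Z^Q\coloneqq\sum_{S\subset Q}Z_S$. Split these squares into $64$ classes, so that within each class the discs $B^Q\coloneqq B_{4\delta}(x_Q)\subset U$ are disjoint. It is enough to treat one class. Let $\cF$ be generated by $h^U-\sum_Qh^{B^Q}$. By (L1), the variables $Z^Q$ are independent given $\cF$.

\smallskip
\noindent\textsc{Fluctuations}. Fix $r\in(1,q)$ with $q-r<\beta/8$, and set $p\coloneqq q/r$. By H\"older's inequality and \eqref{eq:max},
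\[
\E\Big[\big(\mu^U(Q)\,(\mu^U)^{(k)}(Q)^{p-1}\big)^r\Big]\le C\delta^{2+\beta}2^{-\beta k(p-1)/p}.
\]
Lemma \ref{lem:heavy} then gives $\E H_Q(C\lambda\mu^U)^r\le C\lambda^q\delta^{2+\beta}$. We have
\[
\sum_{S\subset Q}|Z_S|\le C\big(\delta^{-2}+H_Q(C\lambda\mu^U)+\lambda\mu^U(Q)\big),
\]
and $x^r\le1+x^q$ for $x\ge0$. It follows that
\begin{equation}\label{eq:moment}
\E\Big(\sum_{S\subset Q}|Z_S|\Big)^r\le C\big(\delta^{-2r}+\lambda^q\delta^{2+\beta}\big).
\end{equation}
The von Bahr-Esseen inequality \cite{vBE} states that $\E|\sum_iY_i|^r\le2\sum_i\E|Y_i|^r$ for independent centred variables and $r\in[1,2]$. Applying it conditionally on $\cF$, we get
\[
\E\Big|\sum_Q\big(Z^Q-\E[Z^Q|\cF]\big)\Big|^r\le C\delta^{-2}\big(\delta^{-2r}+\lambda^q\delta^{2+\beta}\big)\le C\lambda^{r-c}.
\]

\noindent\textsc{Conditional means}. For $S\subset Q$ with centre $x_S$, let $B^S\coloneqq B_{2\delta}(x_S)\subset B^Q$ and write $h^U=h^{B^S}+g_S$. The $\sigma$-field $\cF_S$ generated by $g_S$ contains $\cF$. Let $G_S\in\cF_S$ be the event that the oscillation of $\gamma g_S$ on $S$ is at most $\eta$.

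The map $x\mapsto(x-x_S)/\delta$ sends $B^S$ to $B_2$ and $S$ to $\delta Q_*$. Given $\cF_S$, and on $G_S$, it sends the restriction of $\lambda\mu^U$ to $S$ to a measure whose law is of the type allowed in \eqref{eq:hyp}, by (L1) and (L2). Thus $\E[Z_S1_{G_S}|\cF]\le C$, and so
\[
\sum_Q\E[Z^Q|\cF]\le C\delta^{-4}+\sum_S\E\big[|Z_S|1_{G_S^c}\,\big|\,\cF\big].
\]
The first term is $O(\lambda^{1/2})$. On $B_\delta(x_S)$ the variance of $g_S$ is at most $C\log(1/\delta)$. Since $S$ has side $\delta^2$, \eqref{eq:harm} shows that every $L^p(\P)$ norm of the oscillation of $g_S$ on $S$ is $O(\delta\sqrt{\log(1/\delta)})$. Hence $\P(G_S^c)$ decays faster than any power of $\lambda$, uniformly in $S$. By \eqref{eq:moment} and H\"older's inequality, the last sum has bounded mean. This concludes the proof.
\end{proof}

\section{Proofs: spectral partitions and Pleijel's theorem}
\begin{proof}[Proof of Theorem \ref{thm:partitions}]
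We divide the proof into three steps.

\smallskip
\noindent\textsc{Choice of the parameters}. Take $A_0$ from Proposition \ref{prop:traps}. Set $A\coloneqq A_0+1$, and take $M\ge M_0$ and $R_0$ from Theorem \ref{thm:local}. Let $R\ge R_0$ be a power of two, so large that $\eta\coloneqq R^{-A}$ satisfies $e^{2\eta}\le1.01$.

Let $J_S(m)$ be the number of descendants of $S$ in which $e^\eta m$ satisfies \eqref{T1} and $m$ satisfies \eqref{T2}. These squares are traps for every measure between $m$ and $e^\eta m$. They are disjoint by Lemma \ref{lem:disjoint}, so that $J_S(m)\le\ND_S(m)\le\NN_S(m)$. By Lemma \ref{lem:heavy}, the following are counting functionals:
\[
F^1_S(m)\coloneqq\NN_S(e^{2\eta}m)-\ND_S(m)-J_S(m),\qquad F^2_S(m)\coloneqq-J_S(m),\qquad F^3_S(m)\coloneqq\NN_S(e^\eta m).
\]
For $m$ as in \eqref{eq:hyp}, every descendant of $S$ that is a stable trap for $\lambda\mu^*$ is counted in $J_S(m)$. Proposition \ref{prop:traps} therefore gives $\E J_S(m)\ge c_MR^{-A_0}(\lambda|S|-1)$ for all $\lambda>0$. Using item ii) of Lemma \ref{lem:mean} with $3\eta$ in place of $\eta$, we obtain
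\[
\E F^1_S(m)\le\big(CR^{-A_0-1}-c_MR^{-A_0}\big)\lambda|S|+C_R.
\]
We now fix $R$ so large that the bracket is negative. All parameters then depend only on $\gamma$.

By (L2) we have $\lambda|S|\le\E m(S)\le4e\lambda|S|$. So there are $c_1,C_1>0$, depending only on $\gamma$, such that \eqref{eq:hyp} holds for $F^1$ and $F^2$ with $\alpha=-c_1$, and for $F^3$ with $\alpha=C_1$. The last case uses item i) of Lemma \ref{lem:mean}.

There are only countably many squares. Hence, almost surely, the conclusion of Proposition \ref{prop:lln} holds for these three functionals, for the measures $\mu,\mu_+,\mu_-$ in \eqref{eq:dom}, and for all squares compactly contained in their domains. Almost surely we also have $\mu_\pm(\partial\Omega)=0$, because $|\partial\Omega|=0$. We work on this event, which does not depend on the weight. Fix $\omega$, and set $m_\lambda\coloneqq\lambda\omega\mu$ and $V\coloneqq\int\omega\,\d\mu\in(0,\infty)$.

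\smallskip
\noindent\textsc{Localization}. Consider the standard grid of side $2^{-k}$, with $k\ge1$. Call a square of the grid \emph{inner} if its closure lies in $\Omega$, and \emph{boundary} if its closure meets $\partial\Omega$. The closures of these squares cover $\Omega$.

For a boundary square $T$, subadditivity and the bound for $F^3$ give $\limsup_{\lambda\to\infty}\NN_T(\lambda\mu_\pm)/\lambda\le C_1\mu_\pm(T)$. By \eqref{eq:dom} and \eqref{eq:average},
\begin{equation}\label{eq:boundary}
\limsup_{\lambda\to\infty}\frac1\lambda\sum_{T\text{ boundary}}\NN_T(e^\eta m_\lambda)\le b_k\coloneqq eC_1\|\omega\|_\infty\sum_{T\text{ boundary}}(\mu_++\mu_-)(T).
\end{equation}
We have $b_k\to0$ as $k\to\infty$. Moreover the total $\omega\mu$-mass $V_k$ of the inner squares tends to $V$.

Subdivide the inner squares into finitely many squares $T$ on which the oscillation of $\log\omega$ is at most $\eta/2$. For each of them and for large $\lambda$, choose $n=n(T,\lambda)$ with $\Lambda_n\le\lambda\inf_T\omega<\Lambda_{n+1}$. Then
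\begin{equation}\label{eq:sandwich}
\Lambda_n\mu\le m_\lambda\le e^\eta\Lambda_n\mu\qquad\text{on }T.
\end{equation}
Set $\Phi^i(\lambda)\coloneqq\sum_T\sum_{S\in\cS_{\Lambda_n}(T)}F^i_S(\Lambda_n\mu)$. By the first step and \eqref{eq:sandwich},
\begin{equation}\label{eq:Phi}
\limsup_{\lambda\to\infty}\frac{\Phi^i(\lambda)}\lambda\le-\frac{c_1}eV_k\quad(i=1,2),\qquad\limsup_{\lambda\to\infty}\frac{\Phi^3(\lambda)}\lambda\le C_1V_k.
\end{equation}

\noindent\textsc{Conclusion}. By \eqref{eq:sandwich}, the set $\Omega$ contains $J\coloneqq-\Phi^2(\lambda)$ disjoint traps for $m_\lambda$. Theorem \ref{thm:local} and \eqref{eq:bracket} give
\[
P(\lambda)-N(\lambda)\le\ND_\Omega(e^\eta m_\lambda)-\ND_\Omega(m_\lambda)-J\le\Phi^1(\lambda)+\sum_{T\text{ boundary}}\NN_T(e^\eta m_\lambda).
\]
Similarly $N(\lambda)\le\Phi^3(\lambda)+\sum_{T\text{ boundary}}\NN_T(m_\lambda)$. Finally $P(\lambda)\ge J$, because by \eqref{T2} every core has first eigenvalue smaller than $1$ for $m_\lambda$. We let $\lambda\to\infty$, use \eqref{eq:boundary} and \eqref{eq:Phi}, and then let $k\to\infty$. This yields
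\[
\liminf_{\lambda\to\infty}\frac{N(\lambda)-P(\lambda)}\lambda\ge\frac{c_1}eV,\qquad
\liminf_{\lambda\to\infty}\frac{P(\lambda)}\lambda\ge\frac{c_1}eV,\qquad
\limsup_{\lambda\to\infty}\frac{N(\lambda)}\lambda\le C_1V.
\]
The theorem follows with $c\coloneqq c_1/(2eC_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pleijel}]
Let $u$ be an eigenfunction for $\omega\mu$ with eigenvalue $\lambda_k$, and let $U$ be one of its nodal domains. We first check that $u1_U\in H^1_0(U)$. For $\eps>0$ set $v_\eps\coloneqq(|u|-\eps)^+1_U$. Since $u$ is continuous, the support of $v_\eps$ relative to $\Omega$ lies in $U$, and $v_\eps\in H^1(\Omega)$. Take $\phi_j\in C^\infty_c(\Omega)$ converging to $|u|$ in $H^1$. The functions $\min\{v_\eps,\phi_j^+\}$ have compact support in $U$ and converge to $v_\eps$ in $H^1$. So $v_\eps\in H^1_0(U)$, and we let $\eps\to0$.

Testing the eigenvalue equation \eqref{eq:eigen} for $\omega\mu$ with $u1_U$ now gives $\lambda_1(U;\omega\mu)\le\lambda_k$. Hence $u$ has at most $P(\lambda_k)$ nodal domains. For large $k$, Theorem \ref{thm:partitions} gives
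\[
P(\lambda_k)\le(1-c)N(\lambda_k)\le(1-c)k.\qedhere
\]
\end{proof}

\end{document}
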